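\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\LSC}{LSC}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[An elementary proof of comparison]{An elementary proof of comparison for fiberegular and sufficiently monotone potential theories and PDEs}
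\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the general comparison theorem of Cirant, Payne and Redaelli for fiberegular subequations with sufficient monotonicity. It covers the elliptic and parabolic versions, and their counterparts for fully nonlinear PDEs. The proof uses no measure theory. In particular, it does not invoke Alexandrov's theorem, the lemmas of Jensen and S{\l}odkowski, or the Theorem on Sums. Their place is taken by a single extremal argument: for a quasi-convex function $f(x)+g(y)$, Hopf's barrier shows that a limiting upper test Hessian $H<Q$ which maximizes $\det(Q-H)$ is block diagonal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this note is the \emph{comparison principle}
\begin{equation}\label{CP}
u\leq w \ \text{on}\ \partial^-\Omega \quad\Longrightarrow\quad u\leq w \ \text{in}\ \Omega,
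\end{equation}
where $\Omega\subset\R^n$ is a bounded domain and $\partial^-\Omega$ is either the whole boundary (the \emph{elliptic version}) or a part of it (the \emph{parabolic version}).

Cirant, Payne and Redaelli \cite{CPR} established \eqref{CP} in two frameworks. In the potential theoretic one, $u$ is subharmonic and $w$ is superharmonic for a constraint set $\cF$ of $2$-jets. Their General Comparison Theorem \cite[Theorem 5.2]{CPR} has three hypotheses. The fibers of $\cF$ vary continuously in the Hausdorff distance (\emph{fiberegularity}); they are stable under addition of a fixed cone $\cM$ (\emph{monotonicity}); and some $C^2$ strictly $\cM$-subharmonic function on $\Omega$ is bounded above and tends to $-\infty$ on $\partial\Omega\setminus\partial^-\Omega$. In the operator theoretic framework, $u$ and $w$ are admissible viscosity sub- and supersolutions of an equation $F(x,u,Du,D^2u)=0$ which is compatible with such a set $\cF$ \cite[Theorem 8.1]{CPR}. We reprove both results at full strength, as Theorems \ref{thm:GCT} and \ref{thm:PDE}.

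To explain what is gained, we recall how such results have been proved. The argument of \cite{CPR} belongs to the \emph{monotonicity-duality method} of Harvey and Lawson \cite{HL09}, developed in \cite{CP17,CP21,CHLP} and surveyed in \cite{HP22,HP25}. It passes through a uniform translation property, an approximation theorem, a subharmonic addition theorem and a zero maximum principle for the dual cone. The addition theorem is reduced to its quasi-convex case \cite{HL16}. That case rests on two results in measure theory: Alexandrov's theorem on the almost everywhere second differentiability of convex functions, and the lemma of Jensen \cite{J88} or S{\l}odkowski \cite{S84} on the measure of contact sets. Another route to comparison is to quote the Theorem on Sums of Crandall and Ishii \cite{CI90,CIL}, as in Harvey--Lawson \cite{HL11} and, for pure second order equations with variable coefficients, Brustad \cite{B20}. This route is shorter and would work here too, but the standard proof of the Theorem on Sums rests on the same two results. The book \cite{PR} gives a full account of these foundations.

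The proof below needs neither result. Its core is Lemma \ref{lem:block}, whose proof uses only compactness, Taylor's formula and the derivative of the determinant. The idea is as follows. If $H$ is the Hessian of an upper test function for $f(x)+g(y)$, then so is its block diagonal part, at the same point. When the two matrices differ, the first test function has room to spare in an open cone of directions. Hopf's barrier turns this room into a test function at a nearby point with a larger value of $\det(Q-H)$, where $Q$ is a fixed strict upper bound for $H$. An extremal $H$ is therefore block diagonal. Doubling the variables then gives a sum rule for test jets (Proposition \ref{prop:sum}), from which \eqref{CP} follows in a few lines. Duality and the stability properties of subharmonics play no role, and no cited result is used in the proofs.

What is new, to the best of our knowledge, is this proof of Lemma \ref{lem:block}. The statements of the lemma and of the sum rule are known in substance: see \cite{CI90} and the appendix of \cite{CIL}, and the second order sum rules of Deville--El Haddad \cite{DE95} and Ioffe--Penot \cite{IP97}. The passage from the lemma to the sum rule is the standard use of sup-convolutions and doubling \cite{JLS,CIL}. Perturbing $u$ by a strict $\cM$-subharmonic is the strict approximation device of \cite{HL11}, and Lemma \ref{lem:fiber} is a variant of \cite[Proposition 3.2]{CPR}. The barrier is the one in Hopf's strong maximum principle \cite{H27}. The extremal choice is in the spirit of John's ellipsoid \cite{J48} and of Preiss's use of almost maximal derivatives to find points of differentiability \cite{P90}.

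The note is organized as follows. Section \ref{sec:NPT} contains the definitions and the one consequence of fiberegularity that we need. Section \ref{sec:sum} proves the block diagonal lemma and the sum rule. Comparison is proved for potential theories in Section \ref{sec:comparison} and for PDEs in Section \ref{sec:PDE}.

\section{Background on subharmonics, monotonicity and fiberegularity}\label{sec:NPT}

In this section we fix the terminology, which is that of \cite{CPR}. Let $X\subset\R^n$ be open and let $\cS(n)$ be the space of real symmetric $n\times n$ matrices; $A<B$ means that $B-A$ is positive definite. Put
\[
\cJ^2:=\R\times\R^n\times\cS(n),\qquad \cJ^2(X):=X\times\cJ^2,
\]
and fix any norm $\|\cdot\|$ on $\cJ^2$. The \emph{fibers} of $\cF\subset\cJ^2(X)$ are $\cF_x:=\{J:(x,J)\in\cF\}$. Upper semicontinuous functions take values in $[-\infty,\infty)$, and lower semicontinuous ones in $(-\infty,\infty]$.

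\subsection{Subharmonics and superharmonics}

An \emph{upper test function} for $u$ at $x$ is a function $\varphi$, of class $C^2$ near $x$, with $u\leq\varphi$ near $x$ and $u(x)=\varphi(x)$. The jets $J^2_x\varphi:=(\varphi(x),D\varphi(x),D^2\varphi(x))$ of these functions form the set $J^{2,+}_xu$, and $J^{2,-}_xw:=-J^{2,+}_x(-w)$.

\begin{defn}[Subharmonics and superharmonics]
Let $\cF\subset\cJ^2(X)$. We call $u\in\USC(X)$ \emph{$\cF$-subharmonic} if $J^{2,+}_xu\subset\cF_x$ for all $x\in X$. We call $w\in\LSC(X)$ \emph{$\cF$-superharmonic} if $J^{2,-}_xw\cap(\intr\cF)_x=\emptyset$ for all $x\in X$.
\end{defn}

In \cite{CPR} the set $\cF$ is required to be a \emph{subequation}. One of the subequation axioms is $(\intr\cF)_x=\intr(\cF_x)$, so for subequations the definition above agrees with the one given there. We will not need these axioms for $\cF$.

\subsection{Monotonicity and fiberegularity}

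A \emph{monotonicity cone subequation} is a closed convex cone $\cM\subset\cJ^2$, with vertex at the origin and non-empty interior, which contains $(r,0,A)$ whenever $r\leq0$ and $A\geq0$. In particular,
\begin{equation}\label{cone}
J\in\intr\cM,\ \ \varepsilon>0,\ \ c\geq0\quad\Longrightarrow\quad \varepsilon J-(c,0,0)\in\intr\cM.
\end{equation}
A \emph{strict approximator} for $\cM$ on a bounded open set $\Omega$ is a function $\psi\in\USC(\overline\Omega)\cap C^2(\Omega)$ with $J^2_x\psi\in\intr\cM$ for all $x\in\Omega$. From now on $\cM$ denotes a monotonicity cone subequation.

\begin{defn}[Monotonicity and fiberegularity]
A set $\cF\subset\cJ^2(X)$ is \emph{$\cM$-monotone} if $\cF_x+\cM\subset\cF_x$ for all $x\in X$. It is \emph{fiberegular} if $d_H(\cF_x,\cF_{x_0})\to0$ as $x\to x_0$, for all $x_0\in X$. Here $d_H$ is the Hausdorff distance, with the empty set at distance $0$ from itself and $+\infty$ from every other set.
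\end{defn}

\begin{lem}[Moving between nearby fibers]\label{lem:fiber}
Let $\cF\subset\cJ^2(X)$ be fiberegular and $\cM$-monotone, let $x_0\in X$ and let $J_0\in\intr\cM$. Then there are open neighborhoods $U$ of $x_0$ and $\cB$ of $J_0$ such that
\[
\cF_x+\cB\subset\cF_y\qquad\text{for all }x,y\in U.
\]
\end{lem}

\begin{proof}
Choose $\sigma>0$ so that $\cM$ contains the ball of radius $2\sigma$ about $J_0$, and let $\cB$ be the concentric open ball of radius $\sigma$. Choose $U$ so that $d_H(\cF_x,\cF_y)<\sigma$ for $x,y\in U$. Each $J\in\cF_x$ is then at distance less than $\sigma$ from some $J'\in\cF_y$, whence $J+\cB\subset J'+\cM\subset\cF_y$.
\end{proof}

\section{Extremal test jets and the sum rule}\label{sec:sum}

This section contains all of the analysis. No constraint set appears in it.

\subsection{Block diagonal test jets}

A function $f:\R^n\to\R$ is \emph{$\lambda$-quasi-convex} (or semiconvex) if $f+\frac\lambda2|\cdot|^2$ is convex; such a function is continuous. We write matrices in $\cS(2n)$ in $n\times n$ blocks and set
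\[
H^\flat:=\diag(A,B)=\begin{pmatrix}A&0\\0&B\end{pmatrix}
\qquad\text{for}\qquad
H=\begin{pmatrix}A&C\\C^T&B\end{pmatrix}.
\]
The matrix $H$ is \emph{block diagonal} if $H=H^\flat$.

\begin{lem}[Block diagonal test jets]\label{lem:block}
Let $W(x,y):=f(x)+g(y)$, where $f,g:\R^n\to\R$ are $\lambda$-quasi-convex. Let $Q\in\cS(2n)$, let $\cO\subset\R^{2n}\times\R^{2n}$ be open, and put
\[
\cH:=\big\{H\in\cS(2n):\ (W(z),p,H)\in J^{2,+}_zW\ \text{for some}\ (z,p)\in\cO\big\}.
\]
If $\cH$ contains a matrix $H<Q$, then it contains a block diagonal matrix $H<Q$.
\end{lem}

\begin{proof}
We start with two observations about an upper test function $\varphi$ for $W$ at $z=(a,b)$. First, for small $h$,
\[
\varphi(z+h)+\varphi(z-h)-2\varphi(z)\geq W(z+h)+W(z-h)-2W(z)\geq-\lambda|h|^2 .
\]
Hence $H\geq-\lambda I$ for all $H\in\cH$. Second, since $W(x,y)=W(x,b)+W(a,y)-W(a,b)$, the function $\varphi(x,b)+\varphi(a,y)-\varphi(a,b)$ is also an upper test function for $W$ at $z$. Hence
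\begin{equation}\label{flat}
(W(z),p,H)\in J^{2,+}_zW\quad\Longrightarrow\quad (W(z),p,H^\flat)\in J^{2,+}_zW .
\end{equation}

\medskip
\noindent\underline{Step 1: an extremal matrix.} \ By the first observation, the set $\{H\in\overline{\cH}:H\leq Q\}$ is compact. Let $H_*$ maximize $\det(Q-H)$ on it. The maximum value $d$ is positive by hypothesis, so $H_*<Q$. By maximality, $\cH$ does not meet the open set
\[
\cU:=\{H\in\cS(2n):\ H<Q,\ \det(Q-H)>d\}.
\]
It suffices to show that $H_*=H_*^\flat$. Indeed, if this holds and $\cH\ni H_j\to H_*$, then the matrices $H_j^\flat$ belong to $\cH$ by \eqref{flat} and converge to $H_*<Q$. So we suppose that $H_*\neq H_*^\flat$, and we will produce an element of $\cH\cap\cU$.

\medskip
\noindent\underline{Step 2: a barrier.} \ The symmetric matrix $H_*-H_*^\flat$ is non-zero and has trace zero, so it has a unit eigenvector $e$ with positive eigenvalue. By continuity there is $\rho\in(0,1)$ such that $H=H_*$ satisfies
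\begin{equation}\label{gap}
\tfrac12\pair{(H-H^\flat)h}{h}>\rho\qquad\text{whenever }|h-e|\leq\rho .
\end{equation}
Put $P:=(Q-H_*)^{-1}>0$ and
\[
\Sigma:=\{h\in\R^{2n}:\ \rho\leq|h-e|\leq2\},\qquad
\beta(h):=\exp\big(-\tfrac\alpha2|h-e|^2\big),
\]
where $\alpha>0$ is so large that
\[
\tr\big(PD^2\beta(h)\big)=\alpha\beta(h)\big(\alpha\pair{P(h-e)}{h-e}-\tr P\big)>0\qquad\text{for all }h\in\Sigma .
\]
As $\delta\to0$ we have, uniformly on the compact set $\Sigma$,
\[
\det\big(Q-H_*+\delta D^2\beta(h)\big)=d\,\Big(1+\delta\tr\big(PD^2\beta(h)\big)+O(\delta^2)\Big).
\]
Since $H_*<Q$, we can therefore fix $\delta\in(0,\rho)$ such that $H=H_*$ satisfies
\begin{equation}\label{gain}
H-\delta D^2\beta(h)\in\cU\qquad\text{for all }h\in\Sigma .
\end{equation}
Both \eqref{gap} and \eqref{gain} are open conditions on $H$, because $h$ ranges over compact sets. As $H_*\in\overline{\cH}$, they hold for some $H\in\cH$. Fix such an $H$, together with $(z,p)\in\cO$ for which $(W(z),p,H)\in J^{2,+}_zW$.

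\medskip
\noindent\underline{Step 3: a better test jet.} \ For $t>0$ and $|h-e|\leq2$ define
\[
E_t(h):=\frac{W(z+th)-W(z)-t\pair{p}{h}}{t^2}-\tfrac12\pair{Hh}{h}+\delta\beta(h).
\]
Taylor's formula, applied to test functions for the two jets in \eqref{flat}, gives
\[
E_t(h)\leq\min\big\{0,\,-\tfrac12\pair{(H-H^\flat)h}{h}\big\}+\delta\beta(h)+o(1)
\]
as $t\to0$, uniformly in $h$. Using \eqref{gap} and $\beta\leq1$, we get
\[
E_t\leq\delta-\rho+o(1)\ \ \text{on }\{|h-e|\leq\rho\},\qquad
E_t\leq\delta\exp(-2\alpha)+o(1)\ \ \text{on }\{|h-e|=2\}.
\]
For small $t$, both bounds are less than $E_t(0)=\delta\exp(-\alpha/2)$. Thus the maximum of $E_t$ over the ball $\{|h-e|\leq2\}$, which contains $0$, is attained at an interior point $h_t$ of $\Sigma$. This means that, up to an additive constant,
\[
z'\longmapsto\pair{p}{z'-z}+\tfrac12\pair{H(z'-z)}{z'-z}-\delta t^2\beta\Big(\frac{z'-z}{t}\Big)
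\]
is an upper test function for $W$ at $z+th_t$. At that point its gradient is $p+O(t)$ and its Hessian is $H-\delta D^2\beta(h_t)$. Since $\cO$ is open, this Hessian belongs to $\cH$ for small $t$. By \eqref{gain} it also belongs to $\cU$, which is the desired contradiction.
\end{proof}

\subsection{The sum rule for semicontinuous functions}

At an interior maximum of $u+v$ with $u$ and $v$ smooth, there are upper test jets whose gradients and Hessians cancel. We now show that this remains approximately true for semicontinuous functions.

\begin{prop}[Sum rule]\label{prop:sum}
Let $\Omega\subset\R^n$ be bounded and open, and let $u,v\in\USC(\overline\Omega)$ satisfy
\[
m:=\max_{\overline\Omega}(u+v)>\max_{\partial\Omega}(u+v).
\]
Then there are $x_0\in\Omega$, points $x_k,y_k\to x_0$ and jets $J_k\in J^{2,+}_{x_k}u$, $J_k'\in J^{2,+}_{y_k}v$ such that
\[
J_k+J_k'\to(m,0,0).
\]
\end{prop}

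\begin{proof}
Note that $m$ is finite. Fix an integer $k\geq1$ and consider the sup-convolutions
\[
f(\xi):=\max_{x\in\overline\Omega}\big(u(x)-k|x-\xi|^2\big),\qquad
g(\zeta):=\max_{y\in\overline\Omega}\big(v(y)-k|y-\zeta|^2\big).
\]
They are finite on $\R^n$ and tend to $-\infty$ at infinity. They are $2k$-quasi-convex, because adding $k|\cdot|^2$ turns each into a supremum of affine functions. Set
\[
W(\xi,\zeta):=f(\xi)+g(\zeta),\qquad \varphi(\xi,\zeta):=k|\xi-\zeta|^2,\qquad Q:=D^2\varphi+\tfrac1kI,
\]
\[
\cO:=\big\{(z,(p,q))\in\R^{2n}\times\R^{2n}:\ (W-\varphi)(z)>m-\tfrac1k,\ \ |p+q|<\tfrac1k\big\}.
\]
The function $W-\varphi$ attains its maximum, which is at least $m$ since $f\geq u$ and $g\geq v$ on $\overline\Omega$. At a maximum point, $\varphi$ plus a constant is an upper test function for $W$, with gradient of the form $(p,-p)$ and Hessian $D^2\varphi<Q$. So Lemma \ref{lem:block} applies. It gives $((\xi_k,\zeta_k),(p_k,q_k))\in\cO$ and an upper test function for $W$ at $(\xi_k,\zeta_k)$ with gradient $(p_k,q_k)$ and Hessian $\diag(A_k,B_k)<Q$. Evaluating this inequality on vectors $(h,h)$ gives $B_k<\frac2kI-A_k$. Freezing one variable at a time, and enlarging the second Hessian, we obtain
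\begin{equation}\label{fgjets}
(f(\xi_k),p_k,A_k)\in J^{2,+}_{\xi_k}f,\qquad
\big(g(\zeta_k),q_k,\tfrac2kI-A_k\big)\in J^{2,+}_{\zeta_k}g .
\end{equation}

Let $x_k,y_k\in\overline\Omega$ attain the maxima defining $f(\xi_k)$ and $g(\zeta_k)$. By the definition of $\cO$,
\begin{equation}\label{penalty}
u(x_k)+v(y_k)-k\big(|x_k-\xi_k|^2+|\xi_k-\zeta_k|^2+|\zeta_k-y_k|^2\big)>m-\tfrac1k .
\end{equation}
Now let $k\to\infty$. Since $u$ and $v$ are bounded above, $|x_k-y_k|\to0$, and along a subsequence $x_k,y_k\to x_0\in\overline\Omega$. By \eqref{penalty} and upper semicontinuity,
\[
m\leq\liminf_{k}\big(u(x_k)+v(y_k)\big)\leq\limsup_{k}\big(u(x_k)+v(y_k)\big)\leq(u+v)(x_0)\leq m .
\]
Hence $u(x_k)+v(y_k)\to m$ and $x_0\in\Omega$, so that $x_k,y_k\in\Omega$ for large $k$. For such $k$ and small $h$, the definition of $f$ gives
\[
u(x_k+h)\leq f(\xi_k+h)+k|x_k-\xi_k|^2,\qquad\text{with equality at }h=0,
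\]
and likewise for $v$ and $g$. Therefore \eqref{fgjets} yields
\[
J_k:=(u(x_k),p_k,A_k)\in J^{2,+}_{x_k}u,\qquad
J_k':=\big(v(y_k),q_k,\tfrac2kI-A_k\big)\in J^{2,+}_{y_k}v .
\]
Since $|p_k+q_k|<\frac1k$, we have $J_k+J_k'\to(m,0,0)$.
\end{proof}

\section{Potential theoretic comparison by the sum rule}\label{sec:comparison}

In this section we prove the main theorem. It contains \cite[Theorem 5.2]{CPR}, whose elliptic version is the case $\partial^-\Omega=\partial\Omega$.

\begin{thm}[General Comparison Theorem]\label{thm:GCT}
Let $\Omega\subset\R^n$ be bounded and open, let $\partial^-\Omega\subset\partial\Omega$, and let $\cF\subset\cJ^2(\Omega)$ be fiberegular and $\cM$-monotone. Assume that $\cM$ has a strict approximator $\psi$ on $\Omega$ with $\psi=-\infty$ on $\partial\Omega\setminus\partial^-\Omega$. Then \eqref{CP} holds whenever $u\in\USC(\overline\Omega)$ is $\cF$-subharmonic and $w\in\LSC(\overline\Omega)$ is $\cF$-superharmonic on $\Omega$.
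\end{thm}

\begin{proof}
Suppose that $u\leq w$ on $\partial^-\Omega$ but $u(\bar x)>w(\bar x)$ for some $\bar x\in\Omega$. By \eqref{cone} we may replace $\psi$ by $\varepsilon(\psi-c)$, with $c\geq0$ large and then $\varepsilon>0$ small, so that $\psi\leq0$ on $\overline\Omega$ and $(u+\psi-w)(\bar x)>0$. The function $u+\psi-w$ is non-positive on $\partial^-\Omega$ and equals $-\infty$ on the rest of $\partial\Omega$, while its maximum $m$ over $\overline\Omega$ is positive.

Apply Proposition \ref{prop:sum} to $u+\psi$ and $-w$. Since $\psi\in C^2(\Omega)$, we obtain $x_k,y_k\to x_0\in\Omega$ and jets
\[
J_k\in J^{2,+}_{x_k}u\subset\cF_{x_k},\qquad J_k'\in J^{2,-}_{y_k}w,
\]
with $J_k+J^2_{x_k}\psi-J_k'\to(m,0,0)$. Thus, by \eqref{cone},
\[
J_k'-J_k\to J_0:=J^2_{x_0}\psi-(m,0,0)\in\intr\cM .
\]
Take $U$ and $\cB$ from Lemma \ref{lem:fiber}. For large $k$, the open set $U\times(J_k+\cB)$ is contained in $\cF$ and contains $(y_k,J_k')$. Hence $J_k'\in(\intr\cF)_{y_k}$, contradicting the superharmonicity of $w$.
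\end{proof}

\begin{remark}[The fundamental family]
The Fundamental Family Comparison Theorem \cite[Theorem 5.3]{CPR} follows at once. There $\cM$ contains one of the cones
\[
\big\{(r,p,A):\ r\leq-\gamma|p|,\ p\in\cD,\ A\geq\tfrac{|p|}{R}I\big\}
\]
of \cite{CHLP}, where $\gamma\geq0$, $0<R\leq\infty$ and $\cD\subset\R^n$ is a closed convex cone with non-empty interior. If $\Omega-y\subset\cD\cap B_R(0)$ for some $y$, then $\psi(x)=\frac12|x-y|^2-c$ is a strict approximator for large $c$. When $R=\infty$, such a $y$ exists for every bounded $\Omega$.
\end{remark}

\section{Comparison for PDEs with sufficient monotonicity}\label{sec:PDE}

In this final section we deduce the operator theoretic result \cite[Theorem 8.1]{CPR}. Let $\cG\subset\cJ^2(X)$ and $F\in C(\cG)$. A \emph{$\cG$-admissible subsolution} of $F=0$ is an upper semicontinuous function $u$ such that, at each $x$, every $J\in J^{2,+}_xu$ satisfies $J\in\cG_x$ and $F(x,J)\geq0$. A \emph{$\cG$-admissible supersolution} is a lower semicontinuous function $w$ such that, at each $x$, every $J\in J^{2,-}_xw\cap\cG_x$ satisfies $F(x,J)\leq0$.

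\begin{thm}[Comparison for $\cM$-monotone PDEs]\label{thm:PDE}
Let $\cG\subset\cJ^2(X)$ be fiberegular and $\cM$-monotone, the case $\cG=\cJ^2(X)$ included. Let $F\in C(\cG)$, put $\cF:=\{(x,J)\in\cG:F(x,J)\geq0\}$, and assume:
\begin{itemize}
\item[(i)] $F(x,J+J')\geq F(x,J)$ for all $(x,J)\in\cG$ and $J'\in\cM$;
\item[(ii)] there is $J_0\in\intr\cM$ such that, for all $\Omega'\Subset X$ and $\eta>0$, there is $\delta>0$ with
\[
F(y,J+\eta J_0)\geq F(x,J)\qquad\text{whenever }x,y\in\Omega',\ |x-y|<\delta,\ J\in\cG_x;
\]
\item[(iii)] $\intr\cF=\{(x,J)\in\cG:F(x,J)>0\}$.
\end{itemize}
Let $\Omega\Subset X$, $\partial^-\Omega$ and $\psi$ be as in Theorem \ref{thm:GCT}. Then \eqref{CP} holds whenever $u\in\USC(\overline\Omega)$ is a $\cG$-admissible subsolution and $w\in\LSC(\overline\Omega)$ is a $\cG$-admissible supersolution of $F=0$ in $\Omega$.
\end{thm}

\begin{proof}
By (i) and the monotonicity of $\cG$, the set $\cF$ is $\cM$-monotone. Fix $x_0\in X$ and $\eta>0$. For all $x,y$ near $x_0$, Lemma \ref{lem:fiber} gives $\cG_x+\eta J_0\subset\cG_y$, and then (ii) gives $\cF_x+\eta J_0\subset\cF_y$. Exchanging $x$ and $y$, we conclude that $d_H(\cF_x,\cF_y)\leq\eta\|J_0\|$ near $x_0$. So $\cF$ is fiberegular. Finally, $u$ is $\cF$-subharmonic on $\Omega$ by definition, and $w$ is $\cF$-superharmonic on $\Omega$ by (iii). Theorem \ref{thm:GCT}, applied to $\cF\cap\cJ^2(\Omega)$, completes the proof.
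\end{proof}

The further assumption in \cite[Theorem 8.1]{CPR}, that $F(x,\cdot)$ has a zero for every $x$, is not needed.

\end{document}
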